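\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage[all]{xy}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Lie}{\mathscr L}
\newcommand{\MCmod}{\mathscr{MC}}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Lie models for function spaces]{A normal form for Maurer-Cartan elements and Lie models for function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lazarev describes the components of the free and based function spaces between nilpotent rational spaces $X$ and $Y$ by twisting the tensor product of the Sullivan model of $X$ with the Lie-Quillen model of $Y$. We give a short proof. One induction on degree puts every Maurer-Cartan element into a normal form, and the evaluation map then supplies the required quasi-isomorphism. We use no $L_\infty$ algebras, no Maurer-Cartan simplicial sets and no earlier model of a function space.
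\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The rational homotopy type of a function space $F(X,Y)$ can be read off from algebraic models of $X$ and $Y$ in several ways; an account of the subject is given in \cite{Smith}. Sullivan models were constructed by Haefliger \cite{Hae} and Brown-Szczarba \cite{BS}, and the homotopy groups were expressed through derivations in \cite{BL,LS}. A particularly compact answer is Lazarev's \cite[Theorem 8.1]{Laz}. Take the tensor product of the minimal model $A(X)$ and the Lie-Quillen model $L(Y)$. Its Maurer-Cartan elements classify maps $X\to Y$, and twisting by one of them and truncating gives a Lie model of the corresponding component.

Lazarev derives this from Hinich's model structure on coalgebras \cite{Hin} and the homotopy invariance of twisted $L_\infty$ algebras. Buijs, F\'elix and Murillo \cite{BFM} obtain an $L_\infty$ version from the Haefliger-Brown-Szczarba model. The most direct approach known to us is that of Berglund \cite{Ber}. He identifies the function space with the Maurer-Cartan simplicial set of a complete $L_\infty$ algebra, and computes the homotopy groups of the latter by induction over nilpotent quotients, using Getzler's theory \cite{Get}. The theory of these simplicial sets is streamlined for complete dg Lie algebras in \cite{Ber2}. When $Y$ is not simply connected, $L(Y)$ is in general neither complete nor of finite type, so a further comparison of models, of the kind provided by \cite{DR}, is needed to reach Lazarev's statement. Far-reaching versions for complete and curved models can be found in \cite{BFMT,CF}.

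Here we prove Lazarev's theorem, in its original form, in three short steps.
\begin{enumerate}
\item A Maurer-Cartan element of $L(Y)$ with coefficients in an algebra $R$ is the same thing as a map $A(Y)\to R$ together with an element of a vector space depending linearly on $R$.
\item The linear parameter is invisible to homotopy. Hence Maurer-Cartan elements with coefficients in an ideal classify maps of a \emph{pair} into $Y$.
\item In particular the evaluation map $F\times X\to Y$ of a component $F$ is represented by a Maurer-Cartan element, and this element is a map from $L(F)$ to the proposed model. Step (2), applied to $S^n\times X$, shows that it is a quasi-isomorphism.
\end{enumerate}
The free and based cases, and the statements about $\pi_0$, are all instances of step (2). Since the comparison is a map of dg Lie algebras from the outset, we never have to identify a bracket or a group law, or to construct a space from the twisted Lie algebra.

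The individual ideas have precedents. Step (1) is a variant of Kuranishi's slice construction \cite{GM2} and of the splitting of an $L_\infty$ algebra into minimal and contractible factors \cite{Kon}; the induction resembles Chen's construction of a homology connection \cite{Chen}. Testing against maps $Z\times X\to Y$ and translating by a Maurer-Cartan element is the plan of \cite{Laz}. The use of the evaluation map goes back to \cite{Hae}, and that of $S^n\times X$ is familiar from \cite{BL,LS}. Our contribution is to show that, with the normal form and relative homotopies, these ideas suffice for the whole theorem.

Section 2 lists the classical facts that we use. The three steps are carried out in Sections 3, 4 and 5, and the main result is Theorem \ref{main}.

\subsection{Notation and conventions}
The ground field is $\Q$. A \emph{cdga} is a unital commutative differential graded algebra in non-negative cohomological degrees. It is \emph{connected} if $R^0=\Q$, and then $R_+=R^{\geq1}$. We write $R[z,dz]$ for the tensor product of $R$ with the polynomial forms on an interval. A \emph{dgla} is a homologically $\mathbb Z$-graded differential graded Lie algebra. Signs follow the Koszul rule.

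For a cdga $R$, or a dg ideal in one, and a dgla $\h$, the completed tensor product is the dgla with
\[
(R\ct\h)_n=\prod_{i\geq0}R^i\otimes\h_{n+i}.
\]
This is the tensor product meant in \cite{Laz}, where Sullivan models are regarded as complete algebras. The component of $x$ in the $i$th factor is written $x_i$. For a map $\varphi$ of coefficient algebras we shorten $(\varphi\otimes1)x$ to $\varphi x$.

A \emph{Maurer-Cartan} (MC) element of a dgla $(\h,D)$ is an element $\xi\in\h_{-1}$ with $D\xi+\frac12[\xi,\xi]=0$, and $\MC(\h)$ is the set of these. The twisted dgla $\h^\xi$ has the bracket of $\h$ and the differential $D^\xi=D+[\xi,-]$. Note that $x\in\MC(\h^\xi)$ if and only if $\xi+x\in\MC(\h)$. The sub-dgla $\h\langle0\rangle\subset\h$ consists of the elements of positive degree and the cycles of degree zero.

Spaces are treated as simplicial sets. The free and based function spaces are $F(X,Y)$ and $F_*(X,Y)$, and $[Z,F]_*$ is the set of based homotopy classes.

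\section{Sullivan and Lie-Quillen models}
Let $\Omega(T)$ be the cdga of polynomial forms on a simplicial set $T$. For $T'\subset T$ the restriction $\Omega(T)\to\Omega(T')$ is onto, and its kernel $\Omega(T,T')$ computes $H^*(T,T';\Q)$, compatibly with products. The realization $\langle N\rangle=\Hom(N,\Omega(\Delta^\bullet))$ of a cdga $N$ satisfies
\[
\Hom(N,\Omega(T))\cong\Hom(T,\langle N\rangle).
\]
By a \emph{minimal algebra} we mean a Sullivan algebra $N=(\Lambda V,d)$ with decomposable differential, where $V$ is positively graded and of finite type.

For $n\geq1$ put $S^n=\Delta^n/\partial\Delta^n$ and $E_n=\Q\oplus\Q e$, where $|e|=n$ and $e^2=de=0$. The assignment $e\mapsto dt_1\cdots dt_n$ is a quasi-isomorphism $E_n\to\Omega(S^n)$. A functional $\lambda\in(V^n)^*$ defines a cdga map $\lambda^\sharp:N\to E_n$, which sends $v\in V^n$ to $\lambda(v)e$ and kills the other generators. Let $s_\lambda:S^n\to\langle N\rangle$ be adjoint to the composite $N\to E_n\to\Omega(S^n)$. The following are the foundational results of Sullivan's theory \cite{Sul,BG}.

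\begin{theorem}\label{sullivan}\
\begin{enumerate}
\item Cdgas form a closed model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Minimal algebras are cofibrant.
\item For a minimal algebra $N=\Lambda V$, the space $\langle N\rangle$ is a Kan complex with one vertex, the unit $N\to\Omega\langle N\rangle$ is a quasi-isomorphism, and $\lambda\mapsto[s_\lambda]$ is a bijection $(V^n)^*\to\pi_n\langle N\rangle$ for every $n\geq1$.
\item A connected nilpotent rational space $Z$ of finite type admits a quasi-isomorphism $A(Z)\to\Omega(Z)$ from a minimal algebra, and its adjoint $Z\to\langle A(Z)\rangle$ is a weak equivalence.
\end{enumerate}
\end{theorem}

For a minimal algebra $N=\Lambda V$, let $\Lie(N)$ be the free graded Lie algebra on the dual of $N_+$, with $(N^i)^*$ placed in degree $i-1$. The identity of $N_+$ gives an element $\tau_N$ of degree $-1$ in $N_+\ct\Lie(N)$, and $\Lie(N)$ carries the unique differential for which $\tau_N$ is MC. Thus, for any dgla $\h$, there is a bijection
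\begin{equation}\label{universal}
\Hom(\Lie(N),\h)\cong\MC(N_+\ct\h),\qquad u\mapsto(1\otimes u)\tau_N.
\end{equation}
Extending $\lambda\in(V^n)^*$ by zero on decomposables gives a generator $c_\lambda\in\Lie(N)_{n-1}$. It is a cycle, and $\lambda^\sharp\tau_N=e\otimes c_\lambda$.

\begin{prop}\label{koszul}
The map $\lambda\mapsto[c_\lambda]$ is an isomorphism $(V^n)^*\to H_{n-1}\Lie(N)$ for every $n\geq1$.
\end{prop}

This is the classical computation of the Harrison homology of a free commutative algebra. See \cite[Proposition 4.2(a)]{N}, and \cite[\S2]{FMT} for the statement with $V^1\neq0$ allowed.

\begin{defi}
For $Z$ as in Theorem \ref{sullivan}(3) set $L(Z)=\Lie(A(Z))$. A non-negatively graded dgla quasi-isomorphic to $L(Z)$ is called a \emph{Lie-Quillen model} of $Z$.
\end{defi}

The last fact we need ensures that this definition applies to function spaces. It is also classical, cf.\ \cite[Chapter II]{HMR}, and we recall the argument.

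\begin{prop}\label{nilpotent}
Let $X$ and $Y$ be connected nilpotent rational spaces of finite type. Suppose that $H^j(X;\Q)=0$ for large $j$, or that $Y$ has a finite Postnikov tower. Then all components of $F(X,Y)$ and $F_*(X,Y)$ are nilpotent, rational and of finite type.
\end{prop}
\begin{proof}
Refine the Postnikov tower of $Y$ to a tower of principal fibrations with fibres $K(\Q,m)$, each $m$ occurring finitely often, and apply $F(X,-)$. Each stage of the new tower is the homotopy fibre of a map from the preceding stage to $F(X,K(\Q,m+1))$. The $i$th homotopy group of the latter is the finite-dimensional space $H^{m+1-i}(X;\Q)$. By induction the components of each stage are nilpotent \cite[Theorem II.2.2]{HMR}, and they are rational and of finite type by the long exact sequence. Under either hypothesis the tower is eventually constant on any finite range of homotopy groups. For $F_*$ use reduced cohomology.
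\end{proof}

\section{A normal form for MC elements}
In this section and the next, $A=\Lambda W$ is a minimal algebra, $L=\Lie(A)$ and $\tau=\tau_A$. Choose a basis $\{w_{n,k}\}_k$ of each $W^n$, and let $c_{n,k}\in L_{n-1}$ be the cycles attached to the dual basis. Then
\begin{equation}\label{tau}
\tau_n=\sum_k w_{n,k}\otimes c_{n,k}+(\text{terms with decomposable coefficients}).
\end{equation}
Choose also a complement $U_n$ to the cycles in $L_n$. Then $U_0=0$, the differential $\partial$ of $L$ is injective on $U_n$, and Proposition \ref{koszul} says that
\begin{equation}\label{split}
\ker(\partial:L_{n-1}\to L_{n-2})=\bigoplus_k\Q c_{n,k}\ \oplus\ \partial U_n.
\end{equation}

Let $R$ be any cdga, and write $D=d+\partial$ for the differential of $R\ct L$. An element $x$ of degree $-1$ has components $x_n\in R^n\otimes L_{n-1}$ with $n\geq1$, because $L_{-1}=0$. It is MC precisely when
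\begin{equation}\label{mc}
\partial x_n+dx_{n-1}+\frac12\sum_{i=1}^{n-1}[x_i,x_{n-i}]=0\qquad\text{for all }n\geq1.
\end{equation}
Set $U(R)=\prod_{n\geq1}R^n\otimes U_n$. Elements $\gamma\in U(R)$ have degree zero, and they lie, together with all MC elements, in the pronilpotent dgla $R^{\geq1}\ct L$. So the usual gauge transformation \cite{GM}
\[
e^\gamma\cdot x=x-\sum_{k\geq0}\frac{(\ad\gamma)^k}{(k+1)!}\bigl(D\gamma+[x,\gamma]\bigr)
\]
is a permutation of $\MC(R\ct L)$, with inverse $e^{-\gamma}$. From the formula,
\begin{equation}\label{leading}
(e^\gamma\cdot x)_n=x_n-\partial\gamma_n+(\text{terms involving only $x_i$ and $\gamma_i$ with $i<n$}).
\end{equation}

\begin{prop}\label{normal}
For every $x\in\MC(R\ct L)$ there is a unique pair $(\varphi_x,\gamma_x)$, consisting of a cdga map $\varphi_x:A\to R$ and an element $\gamma_x\in U(R)$, such that $e^{\gamma_x}\cdot x=\varphi_x\tau$. This defines a bijection, natural in $R$,
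\[
\MC(R\ct L)\cong\Hom(A,R)\times U(R).
\]
\end{prop}
\begin{proof}
We construct $\gamma=\gamma_x$ and a map of graded algebras $\varphi=\varphi_x$ degree by degree. Put $\delta=d\varphi-\varphi d$. Let $n\geq1$, and suppose that $\gamma_i$ and $\varphi|_{W^i}$ have been chosen for $i<n$ so that
\begin{itemize}
\item $(e^\gamma\cdot x)_i=\varphi\tau_i$ for $i<n$;
\item $\delta$ vanishes on $W^i$ for $i<n-1$.
\end{itemize}
For the moment give all remaining $\gamma_i$ and $\varphi|_{W^i}$ the value zero, and let $y=e^\gamma\cdot x$.

Both $y$ and $\tau$ satisfy (\ref{mc}). Apply $\varphi$ to the equation for $\tau$ and subtract it from the equation for $y$. The brackets cancel, leaving
\[
\partial(y_n-\varphi\tau_n)+\delta\tau_{n-1}=0.
\]
Since $\delta$ is a derivation along $\varphi$, it kills the decomposables of degree $n-1$. Hence $\delta\tau_{n-1}=\sum_k\delta(w_{n-1,k})\otimes c_{n-1,k}$ by (\ref{tau}). The $c_{n-1,k}$ are linearly independent modulo boundaries, so
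\[
\delta(W^{n-1})=0\qquad\text{and}\qquad\partial(y_n-\varphi\tau_n)=0.
\]
By (\ref{split}) there are now unique $r_k\in R^n$ and $\gamma_n\in R^n\otimes U_n$ with
\[
y_n-\varphi\tau_n=\sum_k r_k\otimes c_{n,k}+\partial\gamma_n.
\]
Take this $\gamma_n$ and set $\varphi(w_{n,k})=r_k$. By (\ref{tau}) and (\ref{leading}), this choice, and no other, makes the $n$th components of $e^\gamma\cdot x$ and $\varphi\tau$ equal. The lower components are unchanged. So is $\delta$ on $W^{<n}$, because $d$ is decomposable. This completes the induction and proves existence and uniqueness.

Conversely, every pair $(\varphi,\gamma)$ arises from the MC element $e^{-\gamma}\cdot\varphi\tau$, and this expression is natural in $R$.
\end{proof}

\begin{example}
Let $A=\Lambda(a,b)$ be the model of a torus. Then $L$ is free on $\alpha,\beta$ of degree $0$ and $\sigma$ of degree $1$, with $\partial\sigma=\pm[\alpha,\beta]$. The Lie algebra $L_0$ is infinite-dimensional and not nilpotent. Nevertheless, a unique $\gamma\in U(R)$ carries any given MC element to one of the form $r\otimes\alpha+s\otimes\beta+rs\otimes\sigma$, with $r,s\in R^1$ closed.
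\end{example}

\section{Relative MC moduli and homotopy classes of maps}
We keep $A$ and $L$ as above and put $Y=\langle A\rangle$.

\begin{defi}
Let $I$ be a dg ideal in a cdga $R$ and let $\xi\in\MC(R\ct L)$. Consider the MC elements of $R\ct L$ congruent to $\xi$ modulo $I\ct L$. Two of them are \emph{homotopic} if they are the values at $z=0,1$ of an MC element of $R[z,dz]\ct L$ congruent to $\xi$ modulo $I[z,dz]\ct L$. The set of classes for the equivalence relation so generated is the \emph{relative MC moduli set} $\MCmod_\xi(R,I)$.

For a connected cdga $B$ of finite type, the based and the reduced moduli sets of \cite{Laz} are the special cases
\[
\MCmod(L,B_+)=\MCmod_0(B,B_+),\qquad\widetilde{\MCmod}(L,B_+)=\MCmod_0(B,B).
\]
\end{defi}

We call $(R,I)$ a \emph{model of a pair} $(T,T')$ if it is equipped with a cdga map $m:R\to\Omega(T)$ that restricts to a quasi-isomorphism $I\to\Omega(T,T')$. An element $x\in\MC(R\ct L)$ then determines a map $f_x:T\to Y$, the adjoint of $m\varphi_x$. This construction is strictly natural. If $m_1:R_1\to\Omega(T_1)$ is a cdga map, and $\kappa:R\to R_1$ and $k:T_1\to T$ satisfy $m_1\kappa=k^*m$, then Proposition \ref{normal} gives
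\begin{equation}\label{natural}
f_{\kappa x}=f_x\circ k.
\end{equation}

\begin{theorem}\label{relative}
Let $(R,I)$ be a model of $(T,T')$ and let $\xi\in\MC(R\ct L)$. Then $x\mapsto f_x$ induces a bijection from $\MCmod_\xi(R,I)$ to the set of homotopy classes rel $T'$ of maps $T\to Y$ that agree with $f_\xi$ on $T'$.
\end{theorem}
\begin{proof}
Write $\varphi=\varphi_\xi$. Let $P$ be the set of cdga maps $A\to R$ congruent to $\varphi$ modulo $I$, taken up to homotopies $A\to R[z,dz]$ congruent to $\varphi$ modulo $I[z,dz]$. We compare both sets in the statement with $P$.

By naturality of the normal form for $R\to R/I$, we have $x\equiv\xi$ if and only if $\varphi_x\equiv\varphi$ and $\gamma_x\equiv\gamma_\xi$. The same holds over $R[z,dz]$. Thus a homotopy from $x$ to $y$ consists of a homotopy from $\varphi_x$ to $\varphi_y$ as above, together with an element of $U(R[z,dz])$ that is congruent to $\gamma_\xi$ and has end values $\gamma_x$ and $\gamma_y$. Such an element always exists, namely $(1-z)\gamma_x+z\gamma_y$. Therefore $x\mapsto\varphi_x$ induces a bijection $\MCmod_\xi(R,I)\cong P$.

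Next form the cdga
\[
A\ltimes I=\{(a,r)\in A\times R:\ r\equiv\varphi(a)\bmod I\},
\]
which is isomorphic to $A\oplus I$ as a complex. The maps congruent to $\varphi$ are the sections of the projection $A\ltimes I\to A$. In the model category of cdgas over $A$, the object $A$ is cofibrant and $A\ltimes I$ is fibrant. Moreover $A\ltimes I[z,dz]$ is a path object for $A\ltimes I$, since $I\to I[z,dz]$ is a quasi-isomorphism and $I[z,dz]\to I\times I$ is onto. Maps from a cofibrant to a fibrant object, modulo homotopy with respect to any one path object, are the morphisms of the homotopy category \cite[\S1.2]{Hov}. Hence $P$ is the set of morphisms $A\to A\ltimes I$ in the homotopy category over $A$.

Apply the same construction to $m\varphi$ and the ideal $\Omega(T,T')$, this time with the path object $A\ltimes\Omega(T\times\Delta^1,T'\times\Delta^1)$. This is a path object because pullback along the projection is a quasi-isomorphism, and because a form on $T\times\partial\Delta^1\cup T'\times\Delta^1$ extends to $T\times\Delta^1$. By adjunction, the sections are now the maps $T\to Y$ agreeing with $f_\xi$ on $T'$, and the homotopies are the homotopies rel $T'$. So the second set in the statement is the set of morphisms $A\to A\ltimes\Omega(T,T')$ in the homotopy category over $A$. Finally, $m$ induces a weak equivalence $A\ltimes I\to A\ltimes\Omega(T,T')$, and hence a bijection between the two sets of morphisms.
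\end{proof}

\section{Lie-Quillen models of function spaces}
Let $X$ and $Y$ be connected nilpotent rational CW complexes of finite type. Assume that $X$ is finite or that $Y$ has a finite Postnikov tower. Finiteness of $X$ may be understood rationally: we use only that its rational cohomology vanishes in large degrees.

\begin{theorem}[Lazarev]\label{main}\
\begin{enumerate}
\item There are bijections
\begin{enumerate}
\item $\pi_0F(X,Y)\cong\widetilde{\MCmod}(L(Y),A(X)_+)$;
\item $\pi_0F_*(X,Y)\cong\MCmod(L(Y),A(X)_+)$.
\end{enumerate}
\item Let $\xi$ be any MC element of $A(X)_+\ct L(Y)$, and let $F^\xi(X,Y)$ and $F^\xi_*(X,Y)$ be the components corresponding to its classes under \textup{(1)}. Then
\begin{enumerate}
\item $[A(X)\ct L(Y)]^\xi\langle0\rangle$ is a Lie-Quillen model of $F^\xi(X,Y)$;
\item $[A(X)_+\ct L(Y)]^\xi\langle0\rangle$ is a Lie-Quillen model of $F^\xi_*(X,Y)$.
\end{enumerate}
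\end{enumerate}
\end{theorem}
\begin{proof}
Put $A=A(Y)$, $L=L(Y)$ and $B=A(X)$. Replace $X$ by its singular complex and $Y$ by $\langle A\rangle$. To treat both cases together, set
\[
(X',J)=(\emptyset,B)\ \text{ in case (a)},\qquad(X',J)=(*,B_+)\ \text{ in case (b)}.
\]
Then $(B,J)$ is a model of $(X,X')$, and part (1) is Theorem \ref{relative} for this model and the MC element $0$.

For (2), let $F$ be the component in question, with base point $f_\xi$, and let $\g=(J\ct L)^\xi$. Let $Z$ be a connected based space, and let $C\to\Omega(Z)$ be a quasi-isomorphism from a connected cdga of finite type. By the K\"unneth theorem, $(C\otimes B,\,C_+\otimes J)$ is a model of the pair
\[
(Z\times X,\ *\times X\,\cup\,Z\times X').
\]
We apply Theorem \ref{relative} to this model and the MC element $\xi=1\otimes\xi$, which by (\ref{natural}) gives the map $f_\xi\circ\mathrm{pr}_X$. On the algebraic side, the MC elements congruent to $\xi$ are the sums $\xi+x$ with $x\in\MC(C_+\ct\g)$. On the topological side, maps and homotopies that agree with $f_\xi\circ\mathrm{pr}_X$ on the subspace are adjoint to based maps and based homotopies from $Z$ to $F$. Writing $j_x:Z\to F$ for the adjoint of $f_{\xi+x}$, we obtain a bijection
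\begin{equation}\label{adj}
\MC(C_+\ct\g)/\text{homotopy}\ \cong\ [Z,F]_*,\qquad x\mapsto j_x.
\end{equation}
We use it twice.

First take $C=N=\Lambda V$ to be the minimal model of $F$, and $Z=\langle N\rangle$. By Proposition \ref{nilpotent} and Theorem \ref{sullivan} there is a based weak equivalence $Z\to F$. So (\ref{adj}) provides $x\in\MC(N_+\ct\g)$ for which $j_x$ is a weak equivalence. By (\ref{universal}) we have $x=(1\otimes u)\tau_N$ for a dgla map $u:L(F)\to\g$. As $L(F)$ is non-negatively graded, $u$ is a map
\[
u:L(F)\to\g\langle0\rangle.
\]

Now take $Z=S^n$ and $C=E_n$, with $n\geq1$. Since $e^2=0$, the MC elements of $C_+\ct\g$ are the $e\otimes c$ with $c\in\g_{n-1}$ a cycle. A homotopy has the form $e\otimes(c(z)+dz\,b(z))$, where each component of $c$ and $b$ is polynomial in $z$, subject to $D^\xi c=0$ and $c'=D^\xi b$. Integrating over $[0,1]$ shows that homotopic cycles are homologous. Conversely, $c+zD^\xi b+dz\,b$ joins $c$ to $c+D^\xi b$. Thus (\ref{adj}) becomes a bijection
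\[
\theta:H_{n-1}(\g)\to\pi_nF,\qquad[c]\mapsto[j_{e\otimes c}].
\]

It remains to compare the two. For $\lambda\in(V^n)^*$ the map $\lambda^\sharp\otimes1:N\otimes B\to E_n\otimes B$ takes $\xi+x$ to $\xi+e\otimes u(c_\lambda)$. By the definition of $s_\lambda$, we may apply (\ref{natural}) with $\kappa=\lambda^\sharp\otimes1$ and $k=s_\lambda\times1$. This gives $j_{e\otimes u(c_\lambda)}=j_x\circ s_\lambda$, so the following diagram commutes:
\[
\xymatrix@C=4em{
(V^n)^*\ar[r]^{\lambda\mapsto[s_\lambda]}\ar[d]_{\lambda\mapsto[c_\lambda]}&\pi_n\langle N\rangle\ar[r]^{(j_x)_*}&\pi_nF\\
H_{n-1}L(F)\ar[rr]^{H(u)}&&H_{n-1}(\g)\ar[u]_{\theta}
}
\]
The top arrows are bijective by Theorem \ref{sullivan}(2) and the choice of $x$. The left arrow is bijective by Proposition \ref{koszul}, and so is $\theta$, as just shown. Hence $H(u)$ is bijective in all degrees $n-1\geq0$, and $u:L(F)\to\g\langle0\rangle$ is a quasi-isomorphism of dglas.
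\end{proof}

\begin{rem}
It matters that the homotopies in (\ref{adj}) are relative. In the 2011 version of \cite{Laz}, the set $[Z,F^\xi(X,Y)]_*$ is identified with a fibre of the restriction map $[Z\times X,Y]\to[X,Y]$. That fibre consists of unbased classes: for $X$ a point and $Z=S^1$ it is the set of conjugacy classes in $\pi_1Y$. Theorem \ref{relative} avoids this difficulty.
\end{rem}

\begin{rem}
The assumption that $X$ is finite or that $Y$ has a finite Postnikov tower enters only through Proposition \ref{nilpotent}. Part (1) and the bijections (\ref{adj}) and $\theta$ hold without it.

The models may also be varied. One can replace $A(X)$ by any connected cdga of finite type with a quasi-isomorphism to $\Omega(X)$. One can replace $L(Y)$ by any non-negatively graded dgla that receives a quasi-isomorphism from it, since the images of $\tau$ and of the $c_{n,k}$ still satisfy (\ref{tau}) and (\ref{split}).
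\end{rem}

\end{document}
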